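# Retrograde orbits of the planar 3-body problem with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study relative periodic solutions of the planar Newtonian three-body problem in which two bodies revolve around each other in one sense, while the pair revolves around the third body in the opposite sense. K.-C. Chen obtained such orbits by minimizing the action, for every rotation angle in $(0,\pi]$, under a restriction on the masses. We remove the restriction. First, by comparisons that hold for all masses at once, we show that a minimizer can only have a binary collision at a time fixed by a reflection. Then we exclude this collision by a local variation of its parabolic blow-up which respects the order of the bodies on the symmetry line.

*MSC Subj. Class*: Primary 70F07; Secondary 70F16, 70G75.

## 1. Introduction and main results

In 1896 Poincaré [13] proposed to find solutions of the planar 3-body problem by minimizing the action among paths that close up to a rotation, prescribing the angle through which each side of the triangle turns. The simplest choice is that all sides turn by the same angle $\phi$, as in the Lagrange motion. The next one is that two sides turn by $\phi$ and the third by $\phi-2\pi$, as for a moon revolving against the orbital motion of its planet. Poincaré noticed that colliding paths can have finite Newtonian action, and he had to assume a stronger force.

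Orbits of this second kind are called *retrograde*. They have been followed numerically over large families [2, 10]. Perturbation theory yields them when there is a small parameter, such as the size of the inner binary [12]. After the work of Chenciner and Montgomery [6], Chen [3] proved that for $0<\phi\le\pi$ the action has a collisionless minimizer among reflection-symmetric retrograde paths, provided that the masses satisfy an explicit inequality. Chen and Lin [4] generalized this result, again under conditions on the masses. To our knowledge, the case of arbitrary masses has remained open.

The conditions come from level estimates, which compare a test path with a Keplerian lower bound on colliding paths. Local arguments have no such limitation. The averaging method of Marchal [11] and of Ferrario and Terracini [7] works for all masses, but it does not preserve the topological type of a path. Barutello, Ferrario and Terracini [1] dealt with collisions on a symmetry line without averaging: they blow up the collision and choose a variation according to the angle between the limiting parabolic trajectory and the line. They observed that their variations do not apply as they stand to topological constraints. We shall adapt their idea to the retrograde constraint.

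Let $\Gamma_\theta$ be the set of paths that start on a line in the order $1,2,3$ and end in the order $2,1,3$ on the line rotated by $\theta$. Collisions are allowed, and nothing is prescribed at intermediate times (see 2.4 and 2.5 below for the precise definitions). We prove the following.

**Theorem A.** *Let $m_1,m_2,m_3$ be any positive masses and let $0<\theta\le\pi/2$. The Lagrangian action attains its minimum on $\Gamma_\theta$, and every minimizer is collisionless and retrograde.*

**Theorem B.** *For any positive masses, any $T>0$ and any $\phi\in(0,\pi]$, the planar Newtonian 3-body problem has a collisionless retrograde solution such that*
$$x(t+T)=e^{i\phi}x(t),\qquad x(-t)=\overline{x(t)}.$$
*It minimizes the action among retrograde paths with these symmetries. In time $T$ the side $x_1-x_2$ turns by $\phi-2\pi$ and the other two sides turn by $\phi$.*

Since the masses are arbitrary, any of the three pairs can be the inner binary. The solution is periodic in the inertial frame when $\phi/\pi$ is rational. Different angles give solutions that are not related by scaling, since the ratio of the mean angular velocities of the sides determines $\phi$.

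The proof starts from the fact, used in [16, 18, 3], that the action is a weighted sum of three copies of one Kepler functional, one for each side. We compare a minimizer with test paths chosen so that the weights drop out. Together with a stability estimate for Gordon's theorem [9], proved in section 3, this excludes collisions of the inner binary (section 4). For the other two sides it gives information rather than a contradiction. If one of them has a collision, then the remaining sides move almost on circles, the collision occurs on a symmetry line, and the two bodies separate transversally to the line (section 5).

This last case is treated as in [1] (section 6). Only one sense of displacement along the line is admissible, so we bend the standard variation of [1] in Levi-Civita coordinates. The action then decreases for every direction of ejection except one, and that one is not transversal. Such deformations of binary collisions, and their exceptional direction, are known in several forms [11, 8, 14, 17, 5]. The new point is that the exceptional direction can be ruled out for all masses.

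We do not treat angles $\phi>\pi$, or minimization without the reflection symmetry.

## 2. Preliminaries

### Settings and notation

We identify the plane with $\mathbb C$ and let $\mathcal X=\{x\in\mathbb C^3:\sum m_jx_j=0\}$. After rescaling lengths, $m_1+m_2+m_3=1$. A configuration is determined by its *sides*
$$z_1=x_2-x_3,\qquad z_2=x_1-x_3,\qquad z_3=x_1-x_2=z_2-z_1.$$
We call $z_3$ the *inner side* and $z_1,z_2$ the *outer sides*.

We write $\langle\cdot\rangle$ for the mean value over the interval of definition, $\|z\|^2=\langle|z|^2\rangle$, and $s_\pm=\max(\pm s,0)$. The *Kepler functional* and the *excess* of a plane path are
$$\mathcal K(z)=\tfrac12\|\dot z\|^2+\langle 1/|z|\rangle,\qquad \mathcal E(z)=\mathcal K(z)-\tfrac32 .$$
Since $\sum m_j|\dot x_j|^2=\sum_{j<k}m_jm_k|\dot x_j-\dot x_k|^2$, the Lagrangian action, divided by the length of the time interval, is
$$\mathcal A(x)=m_2m_3\,\mathcal K(z_1)+m_1m_3\,\mathcal K(z_2)+m_1m_2\,\mathcal K(z_3). \tag{2.1}$$

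Put $m'=m_2+m_3$ and $m_*=m_2m_3/m'$. Along a solution of Newton's equations,
$$\ddot z_1=-m'\frac{z_1}{|z_1|^3}+m_1\Big(\frac{z_3}{|z_3|^3}-\frac{z_2}{|z_2|^3}\Big). \tag{2.2}$$

**(2.3) Remark.** When we *replace $z_1$ by $z_1+v$*, we keep $x_1$ and the center of mass of bodies $2,3$ fixed. Then $z_2$ becomes $z_2+\frac{m_2}{m'}v$ and $z_3$ becomes $z_3-\frac{m_3}{m'}v$. The only terms of the Lagrangian that change are
$$m_*\Big(\frac12|\dot z_1|^2+\frac{m'}{|z_1|}\Big)+\frac{m_1m_3}{|z_2|}+\frac{m_1m_2}{|z_3|}.$$

### Symmetry and order constraints

The scaling $x(t)\mapsto\lambda^{2/3}x(t/\lambda)$ preserves solutions and minimizers, so we take $T=\phi=2\theta$. For $0<\theta<\pi$ set
$$N=\pi/\theta,\qquad n=N-1,\qquad K_*=\tfrac32N^{2/3}.$$
Thus $\theta\le\pi/2$ means $n\ge1$. Let $H_\theta$ be the space of $z\in H^1([0,\theta],\mathbb C)$ such that $z(0)$ and $e^{-i\theta}z(\theta)$ are real. Let $C_\theta\subset H_\theta$ be the cone where both are non-negative.

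**(2.4) Definition.** $\Gamma_\theta$ is the set of $x\in H^1([0,\theta],\mathcal X)$ such that $\xi=x(0)$ and $\eta=e^{-i\theta}x(\theta)$ are real, with
$$\xi_1\ge\xi_2\ge\xi_3,\qquad \eta_2\ge\eta_1\ge\eta_3 .$$

Every $x\in\Gamma_\theta$ extends to $\mathbb R$ by $x(-t)=\overline{x(t)}$ and $x(t+2\theta)=e^{2i\theta}x(t)$. In the rotating frame this is the *line symmetry* of [1].

**(2.5) Definition.** For $0<\rho<\beta$, the *model path* $X_{\beta,\rho}\in\Gamma_\theta$ is the path with $z_2=\beta e^{it}$ and $z_3=\rho e^{-int}$. A path of $\Gamma_\theta$, or its extension, is *retrograde* if it is homotopic to a model path through collisionless paths of $\Gamma_\theta$.

For $x\in\Gamma_\theta$ the outer sides belong to $C_\theta$. The inner side can be written as
$$z_3(t)=n^{-2/3}\,\overline{w(nt)},\qquad w\in C_{\pi-\theta},\qquad \mathcal K(z_3)=n^{2/3}\mathcal K(w). \tag{2.6}$$

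**(2.7) Remark.** The map $x(t)\mapsto e^{i\theta}\overline{x(\theta-t)}$, followed by the exchange of bodies $1$ and $2$ together with their masses, preserves $\Gamma_\theta$ and the action. It exchanges the outer sides. Hence a statement about $z_1$, proved for all masses, yields one about $z_2$.

### Coercivity and test paths

If $z\in H_\theta$, then $Z=e^{-it}z$ extends to a $2\theta$-periodic $H^1$ function with $Z(-t)=\overline{Z(t)}$. Therefore
$$z=\sum_{k\in\mathbb Z}a_ke^{i\omega_kt},\qquad \|z\|^2=\sum a_k^2,\qquad \|\dot z\|^2=\sum\omega_k^2a_k^2, \tag{2.8}$$
with real $a_k$ and $\omega_k=1+kN$. We have $\omega_0=1$ and $\omega_{-1}=-n$. If $n\ge1$, all the other frequencies satisfy $|\omega_k|\ge n+2$, and in particular $\|\dot z\|\ge\|z\|$.

**(2.9) Proposition.** *If $\theta\le\pi/2$, then $\mathcal A$ has a minimizer on $\Gamma_\theta$. A minimizer solves Newton's equations on every open interval without collisions. If it is collisionless on $[0,\theta]$, then its extension is a solution on $\mathbb R$.*

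*Proof.* The set $\Gamma_\theta$ is closed and convex. The functional is coercive by 2.8, weakly lower semicontinuous by Fatou's lemma, and finite on model paths. This gives existence, and the second claim is standard. For a collisionless minimizer the inequalities in 2.4 are strict. Hence the velocities at $t=0$ and $t=\theta$ are orthogonal to the respective lines, and the extension is $C^1$. ∎

**(2.10) Lemma.** *For real $\rho$ with $|\rho|<\beta$,*
$$\mathcal K(\beta e^{it}+\rho e^{-int})\le B(\beta,\rho):=\tfrac12\beta^2+\tfrac12n^2\rho^2+\big(\beta^2(\beta^2-\rho^2)\big)^{-1/4}.$$
*In particular $\mathcal E(e^{it}+\rho e^{-int})\le\frac12(n^2+\sigma)\rho^2$, with $\sigma=\frac35$ if $|\rho|\le0.44$ and with $\sigma=1$ if $|\rho|\le0.63$.*

*Proof.* The kinetic part is given by 2.8. By Gauss's formula, the mean of $|\beta+\rho e^{i\tau}|^{-1}$ over $[0,\pi]$ is the reciprocal of the arithmetic-geometric mean of $\beta+\rho$ and $\beta-\rho$. One step of the iteration gives $\beta$ and $\sqrt{\beta^2-\rho^2}$, and the limit is at least the geometric mean of these.

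Finally, $\big((1-\rho^2)^{-1/4}-1\big)/\rho^2$ increases with $|\rho|$. It is less than $0.29$ at $0.44$ and less than $0.34$ at $0.63$. ∎

## 3. The Kepler functional near the circular orbit

We shall use the function
$$f(r)=\tfrac12r^2+\tfrac1r-\tfrac32=(r-1)^2\big(\tfrac12+\tfrac1r\big),$$
which is the excess of $re^{it}$. It decreases on $(0,1]$ and increases on $[1,\infty)$.

**(3.1) Definition.** The *turning* $\chi(z)$ of an $H^1$ path in $\mathbb C$ is $\pi$ if $z$ vanishes somewhere. Otherwise it is the minimum of $\pi$ and the total variation of $\arg z$.

The next lemma is a form of Gordon's estimate [9]; see also [3].

**(3.2) Lemma.** *Let $z\in H^1([0,L],\mathbb C)$ and $\chi=\chi(z)$.*

1. $\|\dot z\|\ge L^{-1}\min(\chi,\pi/2)\,\|z\|$.
2. *If $p=\langle1/|z|\rangle$ is finite, then $\|\dot z\|\,p\ge\chi/L$. In any case $\mathcal K(z)\ge\frac32(\chi/L)^{2/3}$.*

*Proof.* (1) If $z$ has a zero, apply Wirtinger's inequality on both sides of it. Otherwise let $\gamma=\min(\chi,\pi/2)$, which we may assume positive, and let $\psi=\arg z$. Replace $\psi(t)$ by $\gamma\int_0^t|\dot\psi|\big/\int_0^L|\dot\psi|$. This keeps $|z|$ and does not increase $|\dot z|$. After a linear change of time the new path lies in $H_\gamma$, and 2.8 applies.

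(2) Use the time $s=\int_0^t dt/|z|\in[0,Lp]$. Let $q$ be a continuous square root of $z$ if $z$ has no zeros, and $q=|z|^{1/2}$ otherwise. Then
$$\int|q|^2ds=L,\qquad 4\int|q'|^2ds\le L\|\dot z\|^2,\qquad \min(\chi(q),\pi/2)\ge\chi/2 .$$
Part (1), applied to $q$, gives the first claim. The second follows from $\frac12\|\dot z\|^2+p\ge\frac32(\|\dot z\|p)^{2/3}$. ∎

In particular, a path on $[0,\theta]$ with turning $\pi$ has $\mathcal K\ge K_*$. If $z\in C_\theta$, then $\chi\ge\theta$, so $\mathcal E(z)\ge0$. If moreover $\chi<\pi$, then the continuous argument $\psi$ with $\psi(0)=0$ satisfies
$$\psi(\theta)=\theta,\qquad |\psi(t)-\theta/2|\le\chi/2\quad\text{for all }t. \tag{3.3}$$

**(3.4) Lemma.** *Let $\theta\le6\pi/11$, $z\in C_\theta$ and $\mathcal E=\mathcal E(z)\le0.04$. Then*
$$\min|z|\ge\tfrac58,\qquad \max|z|\le2\min|z|.$$
*At every time when $\operatorname{Im}z<0$,*
$$|\operatorname{Im}z|\le0.035\,|z|,\qquad \frac{|\operatorname{Im}z|}{|\operatorname{Re}z|^3}\le\frac94\,\mathcal E .$$

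*Proof.* By 3.2, $\chi\le\theta(1+\frac23\mathcal E)^{3/2}\le\theta(1+1.01\,\mathcal E)<\pi$. Write $z=re^{i\psi}$. By 3.3,
$$-\delta\le\psi\le\theta+\delta<\pi,\qquad\text{where }\delta=0.87\,\mathcal E\le0.035 .$$

The path $re^{iN\psi}$ has turning $\pi$. With $p=\langle1/r\rangle$, Lemma 3.2 gives $\|\dot r\|^2+N^2\|r\dot\psi\|^2\ge N^2/p^2$. Hence
$$\mathcal E\ge\tfrac12(1-N^{-2})\|\dot r\|^2+f(1/p)\ge\frac{\theta^2\|\dot r\|^2}{8.4}+\frac32\Big(1-\frac1p\Big)_+^2,$$
because $2\theta^2/(1-N^{-2})<8.4$ for $\theta\le 6\pi/11$.

Now $\langle r\rangle\ge1/p$ and $\langle r\rangle-\min r\le\theta\|\dot r\|/\sqrt3$. By the Cauchy–Schwarz inequality,
$$1-\min r\le\Big(1-\frac1p\Big)_++\frac{\theta\|\dot r\|}{\sqrt3}\le\Big(\frac23+\frac{8.4}{3}\Big)^{1/2}\mathcal E^{1/2}<\frac38 .$$
Also $\max r-\min r\le\theta\|\dot r\|\le\sqrt{8.4\,\mathcal E}<\frac58$.

Finally, where $\operatorname{Im}z<0$ we have $-\delta\le\psi<0$. So $|\operatorname{Im}z|\le\delta r$, and the last quotient is at most $\delta/(r^2\cos^3\delta)\le\frac94\mathcal E$. ∎

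The following stability estimate allows a much larger excess.

**(3.5) Proposition.** *Let $1\le n\le2$, $z\in C_\theta$ and $\mathcal E(z)\le E_0:=\frac1{10}(n^2+\frac35)$. Then*
$$2\,\mathcal E(z)\ge c\,\|\dot z-ie^{it}\|^2,\qquad\text{where } c=\frac{n^2+3/5}{N^2}.$$

*Proof.* Split $z=\ell+h$, where $\ell=a_0e^{it}+a_{-1}e^{-int}$. Put $u=a_0-1$ and $a=|a_{-1}|$. Let $\sum'$ denote the sum over $k\ne0,-1$. By 2.8,
$$\mathcal E(z)=\tfrac12(n^2-1)a^2+\tfrac12{\sum}'(\omega_k^2-1)a_k^2+\langle f(|z|)\rangle. \tag{3.6}$$

*Step 1: estimates when $|u|+a\le1$.* In this case $a\le a_0$ and $|\ell|\le a_0+a\le2$. For $b>0$, the function $r\mapsto b(r-|\ell|)^2+f(r)$ has its minimum between $|\ell|$ and $1$. There $f(r)\ge\kappa(r-1)^2$ with $\kappa=1$, and even with $\kappa=\frac76$ if $a_0+a\le\frac32$. Since $|h|\ge\big||z|-|\ell|\big|$, we obtain
$$b\|h\|^2+\langle f(|z|)\rangle\ge\frac{b\kappa}{b+\kappa}\,D,\qquad D=\langle(|\ell|-1)^2\rangle. \tag{3.7}$$

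For $0\le s\le1$, the mean of $|1+se^{i\tau}|$ equals $\sum_j\binom{1/2}{j}^2s^{2j}$. This is $4/\pi$ at $s=1$, so it is at most $1+(\frac4\pi-1)s^2$. As $2(\frac4\pi-1)<0.55$, for $a_0>0$ we get
$$D=a_0^2+a^2+1-2\langle|\ell|\rangle\ge u^2+a^2-0.55\,a^2/a_0 .$$
Since $a\le a_0$, we have $a^2/a_0\le a^2+a\,u_-$. Therefore
$$D\ge u^2-0.55\,a\,u_-+0.45\,a^2, \tag{3.8}$$
and this also holds when $a_0=0$.

*Step 2: if $|u|+a=1$, then $\mathcal E(z)>E_0$.* In $\sum'$ we have $\omega_k^2\ge9$. So 3.6, and 3.7 with $b=4$, give
$$\mathcal E(z)\ge\lambda D+\tfrac12(n^2-1)a^2,$$
with $\lambda=0.8$, and with $\lambda=0.9$ if $a_0+a\le\frac32$. We bound $D$ by 3.8; note that $u\le0$ now means $a_0=a$. The resulting bound and $E_0$ are both affine in $n^2$, so it suffices to compare them at $n=1$ and $n=2$. Minimizing a quadratic polynomial in $a$ gives the following lower bounds.

| case | bound for $D$ | $\lambda$ | $n=1$ | $n=2$ |
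|---|---|---|---|---|
| $u\ge0$ | $(1-a)^2+0.45a^2$ | $0.8$ | $0.24$ | $0.55$ |
| $u\le0$, $a\le\frac34$ | $2a^2-2.55a+1$ | $0.9$ | $0.168$ | $0.50$ |
| $u\le0$, $a\ge\frac34$ | $2a^2-2.55a+1$ | $0.8$ | $0.17$ | $1.01$ |

The corresponding values of $E_0$ are $0.16$ and $0.46$.

*Step 3: if $\mathcal E(z)\le E_0$, then $|u|+a<1$.* Suppose not, and minimize $\mathcal K$ on the weakly closed set $\{z\in C_\theta:|u|+a\ge1\}$. A minimizer $\hat z$ has excess at most $E_0$, so $|u|+a>1$ by Step 2. Moreover $\mathcal K(\hat z)\le1.96<K_*$, so $\chi(\hat z)<\pi$ and $\hat z$ has no zeros.

Hence $\hat z$ is a local minimizer in $H_\theta$. It solves the Kepler problem, has zero radial velocity at both ends, and turns by $\theta\in(0,\pi)$. On a non-circular conic the angle between apsides is a multiple of $\pi$. Therefore $\hat z$ is circular, that is, $\hat z=e^{it}$. This contradicts $|u|+a>1$.

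*Step 4: conclusion.* By Step 3 we can use 3.7, with $b=2$ and $\kappa=1$, and 3.8. They give
$$2\mathcal E(z)-c\|\dot z-ie^{it}\|^2\ge\big(\tfrac43-c\big)u^2-\tfrac{11}{15}a|u|+\big((1-c)n^2-0.4\big)a^2+{\sum}'\big((1-c)\omega_k^2-5\big)a_k^2 .$$
On $[1,2]$ the constant $c$ increases with $n$, so $c<0.52$. From $1-c=(2n+0.4)/(n+1)^2$ we get $(1-c)n^2\ge0.6$ and
$$(1-c)(n+2)^2=(2n+0.4)+2\,\frac{2n+0.4}{n+1}+(1-c)\ge2.4+2.4+0.48>5 .$$
So the right-hand side is at least $0.8u^2-0.8\,a|u|+0.2a^2\ge0$. ∎

## 4. The inner side

From now on $0<\theta\le\pi/2$, the masses are arbitrary, and $x$ is a minimizer of $\mathcal A$ on $\Gamma_\theta$.

**(4.1) Proposition.** *We have $\chi(z_3)<\pi$. In particular bodies $1$ and $2$ never collide, and there are no triple collisions.*

*Proof.* Suppose that $\chi(z_3)=\pi$, and let $p=\langle1/|z_3|\rangle$. By 3.2, $\|\dot z_3\|\ge N/p$ and $\mathcal K(z_3)\ge K_*$. Set
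$$(\rho_0,\sigma)=(0.44,\tfrac35)\ \text{ if }n\le2,\qquad(\rho_0,\sigma)=(n^{-2/3},1)\ \text{ if }n>2 .$$
In both cases $\frac12n^2\rho_0^2+1/\rho_0<K_*$. For $n>2$ the left-hand side is $\frac32n^{2/3}$. For $1\le n\le2$ it is convex in $n$ while $K_*$ is concave, so it suffices to check the endpoints. There its values are less than $2.37$ and $2.66$, while those of $K_*$ exceed $2.38$ and $3.12$.

Let $\rho=\min(\rho_0,1/p)$. Whichever of the two values $\rho$ takes,
$$\|\dot z_3\|\ge N\rho,\qquad \mathcal K(\rho e^{-int})<\mathcal K(z_3). \tag{4.2}$$

Put $\mu_j=m_j/(m_1+m_2)$ for $j=1,2$. Compare $x$ with the path of $\Gamma_\theta$ whose sides are
$$e^{it}-\mu_1\rho e^{-int},\qquad e^{it}+\mu_2\rho e^{-int},\qquad\rho e^{-int}.$$
By 4.2 the third term of 2.1 is strictly smaller on this path than on $x$. So the sum of the first two terms is strictly larger, and 2.10 gives
$$\mu_2\,\mathcal E(z_1)+\mu_1\,\mathcal E(z_2)<\tfrac12\mu_1\mu_2(n^2+\sigma)\rho^2. \tag{4.3}$$

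We now prove the opposite inequality. Every non-negative quadratic form $Q$ satisfies
$$\mu_2Q(\zeta_1)+\mu_1Q(\zeta_2)\ge\mu_1\mu_2\,Q(\zeta_2-\zeta_1). \tag{4.4}$$

If $n>2$, take $Q(z)=\|\dot z\|^2-\|z\|^2$ and $\zeta_j=z_j$. The form $Q$ is non-negative on $H_\theta$, and $2\mathcal E\ge Q$ since $f\ge0$. By 3.2(1) and 4.2,
$$Q(z_3)\ge(1-4N^{-2})\|\dot z_3\|^2\ge(N^2-4)\rho^2\ge(n^2+1)\rho^2 .$$
So 4.4 contradicts 4.3.

If $n\le2$, then 4.3 implies $\mathcal E(z_j)<\frac12(n^2+\frac35)\rho_0^2<E_0$ for $j=1,2$. Hence 3.5 applies to both outer sides. Take $Q(z)=c\|\dot z\|^2$ and $\zeta_j=z_j-e^{it}$. Then $2\mathcal E(z_j)\ge Q(\zeta_j)$, and
$$Q(z_3)\ge cN^2\rho^2=(n^2+\tfrac35)\rho^2 .$$
Again 4.4 contradicts 4.3. ∎

## 5. The outer sides

In this section we prove the following alternative.

**(5.1) Proposition.** *Either $\chi(z_1)<\pi$, or $z_2$ has no zeros and*
$$\operatorname{Im}z_1(t)\ge0.66\,t\qquad\text{for all }t\in[0,\theta].$$

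We assume that $\chi(z_1)=\pi$, so that $\mathcal K(z_1)\ge K_*$. First we show that the other two sides are nearly circular. Recall the path $w$ of 2.6.

**(5.2) Lemma.** *We have $n<1.2$ and $\mathcal E(z_2)+\frac43\mathcal E(w)<0.04$.*

*Proof.* If $B(\beta,\rho)<K_*$, then comparison of $x$ with $X_{\beta,\rho}$ gives
$$\Sigma:=m_3\,\mathcal E(z_2)+m_2n^{2/3}\mathcal E(w)<m_3f(\beta)+m_2n^{2/3}f(n^{2/3}\rho). \tag{5.3}$$
We need four values of $B$.

| $n$ | $(\beta,\rho)$ | $B$ is less than | $K_*$ is greater than |
|---|---|---|---|
| $1.2$ | $(1,\,n^{-2/3})$ | $2.532$ | $2.537$ |
| $1$ | $(1.17,\,1)$ | $2.371$ | $2.381$ |
| $1$ | $(1,\,0.88)$ | $2.339$ | $2.381$ |
| $1.2$ | $(1,\,0.88)$ | $2.509$ | $2.537$ |

For fixed $\beta$, the difference $K_*-B(\beta,n^{-2/3})$ increases with $n$. Indeed $\frac32(n+1)^{2/3}-\frac12n^{2/3}$ increases for $n\ge1$, and the last term of $B$ decreases.

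If $n\ge1.2$, the first row therefore shows that 5.3 applies to $(1,n^{-2/3})$. This gives $\Sigma<0$, which is impossible. Hence $n<1.2$.

By the second row, 5.3 applies to $(1.17,n^{-2/3})$. Thus $\Sigma<m_3f(1.17)<0.04\,m_3$.

By the last two rows and the concavity of $K_*-B(1,0.88)$ in $n$, it also applies to $(1,0.88)$. Since $0.88\le0.88\,n^{2/3}<1$, we get $\Sigma<m_2n^{2/3}f(0.88)<0.03\,m_2n^{2/3}$. Therefore
$$\frac{\mathcal E(z_2)}{0.04}+\frac{\mathcal E(w)}{0.03}\le\frac{\Sigma}{\min(0.04\,m_3,\ 0.03\,m_2n^{2/3})}<1 .\qquad∎$$

*Proof of Proposition 5.1.* By 5.2, $5\pi/11<\theta\le\pi/2$. So Lemma 3.4 applies to $z_2\in C_\theta$ and to $w\in C_{\pi-\theta}$. In particular $z_2$ and $z_3$ have no zeros.

Write $y_j=\operatorname{Im}z_j$ and $y=y_1=y_2-y_3$. Since $n^{4/3}<\frac43$, Lemmas 3.4 and 5.2 give
$$F:=\frac{(y_2)_-}{|\operatorname{Re}z_2|^3}+\frac{(y_3)_+}{|\operatorname{Re}z_3|^3}\le\frac94\big(\mathcal E(z_2)+n^{4/3}\mathcal E(w)\big)\le0.09. \tag{5.4}$$
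Here a fraction is understood to be zero when its numerator is zero.

Let $S=|z_2(\theta)|+|z_3(\theta)|$. By 3.4, $S\ge\frac58(1+0.88)$. The order at time $\theta$ gives $y(\theta)=S\sin\theta\ge0.98\,S$. Lemma 3.4 also gives $y_-\le(y_2)_-+(y_3)_+\le0.07\,S$. Hence
$$y(\theta)\ge0.732\,\theta,\qquad\max y_-<y(\theta). \tag{5.5}$$

Let $t_0\in[0,\theta)$ be the last zero of $y$. There are no collisions in $(t_0,\theta)$, so 2.2 gives $\ddot y\le F\le0.09$ there. Thus $y+0.045(t-t_0)(\theta-t)$ is concave. Since $0.045\,\theta<0.071$, it follows from 5.5 that
$$y(t)\ge0.66\,(t-t_0)\qquad\text{on }[t_0,\theta]. \tag{5.6}$$

It remains to show that $t_0=0$. Suppose that $t_0>0$. For $0<Y\le y(\theta)$, let $t_2$ be the first time after $t_0$ at which $y=Y$. We choose $Y$ and define a function $\tilde y$, equal to $y$ on $[t_2,\theta]$, as follows.

- If $y\not\equiv0$ on $[0,t_0]$, let $Y=\min\big(\max_{[0,t_0]}|y|,\ y(\theta)\big)$. Let $t_1$ be the last time before $t_0$ at which $|y|=Y$. Put $\tilde y=|y|$ on $[0,t_1]$ and $\tilde y=Y$ on $[t_1,t_2]$.
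- If $y\equiv0$ on $[0,t_0]$, let $Y=0.02\,t_0$. Put $\tilde y=0.02\,t$ on $[0,t_0]$ and $\tilde y=Y$ on $[t_0,t_2]$.

In both cases $\tilde y$ has the same end values as $y$. By 5.5, $y_-\le Y$, so
$$|y|\le\tilde y\le y+2Y .$$
By 5.6, $\int_{t_0}^{t_2}\dot y^2\ge Y^2/(t_2-t_0)\ge0.66\,Y$. The ramp in the second case contributes $0.02\,Y$. Hence in both cases
$$\frac12\int_0^\theta\big(\dot{\tilde y}^2-\dot y^2\big)\,dt\le-0.32\,Y .$$

Now replace $z_1$ by $z_1+ig$, with $g=\tilde y-y$, as in 2.3. The endpoints are unchanged and $|z_1|$ does not decrease. Moreover $y_2$ does not decrease and $y_3$ does not increase. Since $\partial_s|X+is|^{-1}\le s_-/|X|^3$, the sum $m_1m_3/|z_2|+m_1m_2/|z_3|$ increases by at most $m_1m_*Fg$. By 5.4 the total change of $\theta\mathcal A$ is at most
$$m_*\,(-0.32+2\cdot0.09\,\theta)\,Y<0 .$$
This contradicts minimality. Hence $t_0=0$, and 5.6 is the claim. ∎

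## 6. Parabolic collisions with line symmetry

We turn to a collision of bodies $2$ and $3$ at $t=0$. In this section we assume that $z_1(0)=0$, that $z_3(0)>0$, and that there are no collisions for small $t>0$. We begin with the classical asymptotics of a binary collision (see [15]), and include the short proof.

**(6.1) Lemma.** *Write $z_1=re^{i\psi}$ and let $\gamma=(9m'/2)^{1/3}$. There is $\psi_0$ such that, as $t\to0^+$,*
$$r\sim\gamma t^{2/3},\qquad\psi=\psi_0+O(t^{4/3}),\qquad\int_0^t\Big(\frac12|\dot z_1|^2+\frac{m'}r\Big)\sim\frac43\gamma^2t^{1/3}.$$

*Proof.* The last term of 2.2 is bounded near $t=0$, and $\dot z_1\in L^2$. So the energy $\frac12|\dot z_1|^2-m'/r$ has an integrable derivative and is bounded. It follows that $(r^2)''=2m'/r+O(1)>0$, so $r$ is increasing near $0$.

The angular momentum $J=r^2\dot\psi$ satisfies $J=O(r^{1/2})$ and $\dot J=O(r)$. Hence $J=O(tr)$. Therefore $\dot r^2=2m'/r+O(1)$, which gives $r\sim\gamma t^{2/3}$ and then $\dot\psi=O(t^{1/3})$. Finally, the integrand equals $2m'/r+O(1)$. ∎

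Thus the blow-up of the collision is the parabolic trajectory $\gamma t^{2/3}e^{i\psi_0}$. The constraint allows us to move its initial point only along the positive real axis. The standard variation of [1], which is a translation near the collision, lowers the action only when the direction $e^{i\psi_0}$ is not too close to $-1$. The next variation covers every direction other than $-1$.

**(6.2) Theorem.** *For a minimizer, $e^{i\psi_0}=-1$. Consequently $\operatorname{Im}z_1(t)=O(t^2)$.*

*Proof.* Suppose instead that $|\psi_0|<\pi$, and let $C=\cos(\psi_0/2)>0$. For small $\varepsilon>0$, let $q_\varepsilon$ be the square root of $z_1(\varepsilon)$ with positive real part. Fix $\delta>0$ and consider the segment
$$q(s)=(1-s)\,\delta|q_\varepsilon|+s\,q_\varepsilon,\qquad0\le s\le1,$$
which avoids $0$. Put $P=\int_0^1|q|^2ds$, and parametrize the segment by $t\in[0,\varepsilon]$ through $dt=\varepsilon|q|^2ds/P$.

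Replace $z_1$ by $\tilde z=q^2$ on $[0,\varepsilon]$, as in 2.3. We have $\tilde z(\varepsilon)=z_1(\varepsilon)$ and $\tilde z(0)>0$, and all displacements are $O(\varepsilon^{2/3})$. Since $z_3(0)>0$, the new path lies in $\Gamma_\theta$ for small $\varepsilon$. The integral of the interaction with body $1$ changes by $O(\varepsilon)$.

A direct computation gives
$$\int_0^\varepsilon\Big(\frac12|\dot{\tilde z}|^2+\frac{m'}{|\tilde z|}\Big)dt=\frac{2P|q'|^2}{\varepsilon}+\frac{m'\varepsilon}{P}.$$
By 6.1, as $\varepsilon\to0$,
$$P\sim\tfrac13\gamma\varepsilon^{2/3}(1+\delta C+\delta^2),\qquad|q'|^2\sim\gamma\varepsilon^{2/3}(1-2\delta C+\delta^2).$$
Using $m'=\frac29\gamma^3$ and the last formula of 6.1, the change of $\theta\mathcal A$ is
$$\frac23m_*\gamma^2\varepsilon^{1/3}\Big[(1+\delta C+\delta^2)(1-2\delta C+\delta^2)+\frac1{1+\delta C+\delta^2}-2\Big]+o(\varepsilon^{1/3}).$$
The bracket equals $-2\delta C+O(\delta^2)$. Choosing first $\delta$ and then $\varepsilon$ small, we contradict minimality.

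Hence $e^{i\psi_0}=-1$, and 6.1 gives $r\sin\psi=O(t^2)$. ∎

## 7. Proof of Theorems A and B

*Proof of Theorem A.* A minimizer $x$ exists by 2.9. By 4.1 its inner side has no zeros. By 3.3, applied to $w$,
$$\operatorname{Re}\big(e^{i(\pi-\theta)/2}z_3\big)>0\quad\text{on }[0,\theta]. \tag{7.1}$$

If $\chi(z_1)<\pi$, then 3.3 gives
$$\operatorname{Re}\big(e^{-i\theta/2}z_1\big)>0\quad\text{on }[0,\theta]. \tag{7.2}$$

Otherwise, by 5.1, $\operatorname{Im}z_1\ge0.66\,t$ and there are no collisions in $(0,\theta]$. If $z_1(0)=0$, then Theorem 6.2 would give $\operatorname{Im}z_1=O(t^2)$, a contradiction. So in this case
$$z_1(0)>0,\qquad\operatorname{Im}z_1>0\quad\text{on }(0,\theta]. \tag{7.3}$$

By 2.7, the path $e^{i\theta}\overline{z_2(\theta-t)}$ also satisfies 7.2 or 7.3. Thus no side vanishes, and $x$ is collisionless.

Now consider the model path $X_{1,1/2}$. Its inner side satisfies 7.1. Its side $z_1=e^{it}-\frac12e^{-int}$ satisfies 7.2, because $\cos(\theta/2)>\frac12$. It also satisfies 7.3, because $0<nt<\pi$ on $(0,\theta]$. For its side $z_2$ we have $e^{i\theta}\overline{z_2(\theta-t)}=e^{it}$, which satisfies both conditions as well.

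Each of the conditions 7.1, 7.2 and 7.3 is convex. Hence the segment from $x$ to $X_{1,1/2}$ consists of collisionless paths of $\Gamma_\theta$, and $x$ is retrograde. ∎

*Proof of Theorem B.* Take $\theta=\phi/2$. By Theorem A and 2.9, the extension of a minimizer is a collisionless retrograde solution, and scaling gives the relative period $T$. It minimizes the action on $\Gamma_\theta$, hence among retrograde paths. The angles through which the sides turn are invariant under the homotopy of 2.5, so they are those of a model path. ∎

**(7.4) Remark.** There are two ranges of masses where no test path can lie below the collision level obtained by adding three Gordon bounds. Recall that $e^{it}$ is the only minimizer of $\mathcal K$ on $C_\theta$, by the argument of Step 3 in 3.5.

- Let $m_3\to1$, as for a planet with a moon. Paths below the level for a collision of bodies $1,2$ would have $\mathcal K(z_3)\le K_*$ and $\mathcal E(z_1),\mathcal E(z_2)\to0$. Then $z_3\to0$ uniformly, which is absurd.
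- Let $m_1\to1$ and $\theta=\pi/2$, as for two planets revolving in opposite senses. Paths below the level for a collision of bodies $2,3$ would have $\mathcal K(z_1)\le K_*$ and $z_1\to2i\sin t$. This is absurd too, since $\mathcal K(2i\sin t)=\infty$.

Proposition 3.5 is what handles the first range. The local variation of section 6 handles the second.

## Glossary

- **Excess, Kepler functional:** beginning of section 2.
- **Inner and outer sides:** beginning of section 2.
- **Line symmetry, the set $\Gamma_\theta$:** definition 2.4.
- **Model path, retrograde path:** definition 2.5.
- **Replacing a side:** remark 2.3.
- **Turning:** definition 3.1.
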